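\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Out}{Out}

\title[Anomalous symmetries without $K$-theory]{Anomalous symmetries of the
Jiang--Su and UHF algebras without $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

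\begin{document}

\begin{abstract}
Evington and Gir\'on Pacheco proved that the Jiang--Su algebra admits no
anomalous group action with non-trivial $H^3$ class, and that the anomalies of
finite groups on a UHF algebra are constrained by its supernatural number. We
prove both theorems directly from the inductive limit descriptions of these
algebras. Determinants of matrices and an approximation argument take the place
of the de la Harpe--Skandalis determinant, Bott periodicity and the computation
of $K$-theory.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\R$ be the hyperfinite II$_1$ factor. A group homomorphism
$G\to\Out(\R)$ has a lifting obstruction in $H^3(G,\T)$. Connes showed that every
class occurs when $G$ is finite cyclic (\cite{Co77}), and V.~Jones extended this
to all countable discrete groups (\cite{Jo79}). Evington and Gir\'on Pacheco
discovered that the closest C$^*$-algebraic relatives of $\R$, the Jiang--Su
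algebra $\Z$ (\cite{JS99}) and the UHF algebras, behave very differently. In the
language of anomalous actions (\cite{Jo21}; see Definition~\ref{def:action}),
their results are the following.

\begin{maintheorem}[{\cite[Theorem A]{EGP}}]\label{thm:A}
For any group $G$, a cocycle $\omega\in Z^3(G,\T)$ which admits an
$\omega$-anomalous action of $G$ on $\Z$ is a coboundary.
\end{maintheorem}

\begin{maintheorem}[{\cite[Theorem B]{EGP}}]\label{thm:B}
If a finite group $G$ has an $\omega$-anomalous action on
$\bigotimes_{j\in\N}\M_{n_j}$, and $[\omega]\in H^3(G,\T)$ has order $r$, then
$r^\infty$ divides $\prod_{j\in\N}n_j$. That is, each prime factor of $r$ divides
infinitely many of the $n_j$.
\end{maintheorem}

The original proof applies the de la Harpe--Skandalis determinant (\cite{HS84})
to the identity defining $\omega$. This step is short, but it has three
substantial inputs: the homotopy invariance of the integral which defines the
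determinant; Bott periodicity, which expresses the ambiguity of that integral in
terms of $K_0$; and the $K$-theory of the algebra, with its pairing with the
trace. For Theorem~\ref{thm:B}, a long exact sequence in cohomology and an
induction over corners are also used. The later treatments in \cite{Iz23,GIP25}
refine the obstruction considerably, and they too rest on Bott periodicity and
$K$-theory.

We give a proof that needs none of these tools. It uses only the building blocks
of the algebra, the uniqueness of its trace, and standard properties of the
determinant of a matrix.

Let $S$ be the group generated by the unitaries $\exp(2\pi ix)$, where $x$ is
self-adjoint and has trace zero. The unitaries of an anomalous action can be
rescaled to lie in $S$, and the values of the new cocycle then lie in $S$ as
well. So we have to find the scalars in $S$. Given a product of such exponentials
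equal to $\exp(2\pi ic)1$, we move the exponents slightly, into a building block.
This creates a small error, and matrix determinants show that $c$ plus a tracial
measure of the error lies in $\frac1N\z$, where $N$ depends on the block. For $\Z$
one has $N=1$, and it remains only to let the error tend to zero. For a UHF
algebra, $N$ is unbounded and this limit gives no information. However, the
allowed perturbations within a block form a \emph{convex} set, on which a
continuous function with discrete range is constant. It follows that the tracial
error is exactly zero.

Several ingredients are borrowed. The idea of testing the anomaly against a
determinant is that of \cite{EGP}, and Lemma~\ref{lem:tail} is a variant of the
passage to corners in \cite[Lemma 3.4]{EGP}. Rescaling the unitaries to have
determinant one appears in \cite[Section 2]{Iz23}. The group $S$ is studied in
\cite{CR21,GIP25,GP25} in connection with the kernel of the de la
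Harpe--Skandalis determinant, and the statements of Section~\ref{sec:exp} are
known consequences of that theory (see \cite[Section 2]{GP25}). The rigidity of
the trace of the logarithm of a word close to $1$ is familiar from the invariants
of almost commuting matrices due to Kazhdan, Exel and Loring
(\cite{Ka82,EL89,Ex93}). Our contribution is the direct proof of
Proposition~\ref{prop:scalars}, and the resulting elementary route to the two
theorems.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects definitions and the standard facts that we
quote. Section~\ref{sec:exp} concerns the group $S$. Theorems~\ref{thm:A}
and~\ref{thm:B} are deduced in Section~\ref{sec:obs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The unitary group of a unital C$^*$-algebra $A$ is $U(A)$, and
$\Ad(u)(a)=uau^*$. For self-adjoint $x$ we abbreviate $\exp(2\pi ix)$ to $\e(x)$.
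If $w$ is a unitary with $\|w-1\|<1$, the power series for the logarithm gives a
self-adjoint element
\[
  L(w)=\tfrac{1}{2\pi i}\log w\in C^*(w)
\]
which depends continuously on $w$ and satisfies $\e(L(w))=w$ and $L(1)=0$.

On $\M_N$, let $\Tr$ be the usual trace and $\tr=\frac1N\Tr$. Since
$\det\e(x)=\e(\Tr x)$, self-adjoint matrices $x_1,\dots,x_m\in\M_N$ satisfy
\begin{equation}\label{eq:matrix}
  \e(x_1)\cdots\e(x_m)=1
  \quad\Longrightarrow\quad
  \tr(x_1+\dots+x_m)\in\tfrac1N\z .
\end{equation}
We also use the textbook fact that a based loop in $U(\M_N)$ is null-homotopic
if its determinant has winding number zero.

\subsection{Anomalous actions}
Throughout, $G$ acts trivially on $\T$. The coboundary of a function
$b\colon G^2\to\T$ is
\[
  db(g,h,k)=b(h,k)\,b(gh,k)^{-1}\,b(g,hk)\,b(g,h)^{-1}.
\]

\begin{definition}[{\cite[Definition 1.1]{Jo21}}]\label{def:action}
Let $\omega\in Z^3(G,\T)$. An \emph{$\omega$-anomalous action} $(\theta,u)$ of $G$
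on a unital C$^*$-algebra $A$ is a family of automorphisms $\theta_g$ and
unitaries $u_{g,h}\in U(A)$ satisfying, for all $g,h,k\in G$,
\begin{align}
  \theta_{gh}&=\Ad(u_{g,h})\theta_g\theta_h,\label{eq:action1}\\
  \omega(g,h,k)1&=u_{g,hk}\,\theta_g(u_{h,k})\,u_{g,h}^*\,u_{gh,k}^*.
  \label{eq:action2}
\end{align}
\end{definition}

\subsection{The algebras}\label{sec:algebras}
For coprime $p,q\in\N$, the \emph{prime dimension drop algebra} $\Z_{p,q}$
consists of the continuous functions $x\colon[0,1]\to\M_p\otimes\M_q$ with
$x(0)\in\M_p\otimes1$ and $x(1)\in1\otimes\M_q$. Each of its tracial states has
the form $x\mapsto\int\tr x(t)\,d\mu(t)$ for a probability measure $\mu$ on
$[0,1]$; see for example \cite[Section 3]{Ma16}.

From now on, $A$ is either $\Z$ or a UHF algebra. In both cases $A$ has a unique
tracial state $\tau$, and is the closure of the union of subalgebras
$1_A\in A_1\subseteq A_2\subseteq\cdots$. We attach an integer $N_j$ to each $A_j$.
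\begin{itemize}
\item If $A=\Z$, each $A_j$ is a prime dimension drop algebra, and we put
$N_j=1$. This description, with the uniqueness of the trace, is the construction
of $\Z$ in \cite[Section 2]{JS99}. We need nothing else about $\Z$.
\item If $A=\bigotimes_{j\in\N}\M_{n_j}$, then $A_j\cong\M_{N_j}$ is the product of
the first $j$ factors, where $N_j=n_1\cdots n_j$.
\end{itemize}

\section{Exponentials of elements of trace zero}\label{sec:exp}

Let $E=\{x\in A: x=x^*,\ \tau(x)=0\}$, and let
\[
  S=\{\e(x_1)\cdots\e(x_m): m\in\N,\ x_1,\dots,x_m\in E\}.
\]
This is a subgroup of $U(A)$. As the trace is unique, $S$ is invariant under every
automorphism of $A$.

The first lemma amounts to the well-known connectedness of $U(A)$. We include
the argument, so as not to appeal to $K_1$.

\begin{lemma}\label{lem:rescale}
Every unitary in $A$ has a scalar multiple in $S$.
\end{lemma}

\begin{proof}
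The subgroup $\T S$ of $U(A)$ contains $\e(x)=\e(\tau(x))\,\e(x-\tau(x)1)$ for
every self-adjoint $x$. It therefore contains a neighbourhood of $1$, and so is
open and closed. By polar decomposition, $\bigcup_jU(A_j)$ is dense in $U(A)$.
Hence it suffices to see that each $U(A_j)$ is connected, which is clear for
matrix algebras.

Let $u\in U(\Z_{p,q})$. Write $u(0)=\e(a)\otimes1$ and $u(1)=1\otimes\e(b)$ with
$a,b$ self-adjoint, and put $x(t)=(1-t)\,a\otimes1+t\,1\otimes b$. Then $u$ is
connected in $U(\Z_{p,q})$ to $v=\e(-x)u$, which is a loop in $U(\M_{pq})$ based at
$1$, and
\[
  \det v(t)=\e\bigl(-(1-t)\,q\Tr a-t\,p\Tr b\bigr)\det u(t).
\]
We are free to add integers $\alpha$ and $\beta$ to a single eigenvalue of $a$ and
of $b$ respectively. This changes the winding number of $\det v$ by
$q\alpha-p\beta$, so we can make it zero. Then $v$ can be contracted through loops
based at $1$, and all such loops belong to $U(\Z_{p,q})$.
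\end{proof}

Next, we note that \eqref{eq:matrix} holds in each building block.

\begin{lemma}\label{lem:block}
If $x_1,\dots,x_m\in A_j$ are self-adjoint and $\e(x_1)\cdots\e(x_m)=1$, then
$\tau(x_1+\dots+x_m)\in\frac1{N_j}\z$.
\end{lemma}

\begin{proof}
For $A_j\cong\M_{N_j}$ this is \eqref{eq:matrix}. Suppose that $A_j=\Z_{p,q}$, and
put $x=x_1+\dots+x_m$. By \eqref{eq:matrix}, the continuous function
$t\mapsto\tr x(t)$ takes values in $\frac1{pq}\z$, so it is constant. Applying
\eqref{eq:matrix} in $\M_p$ at $t=0$ and in $\M_q$ at $t=1$ shows that the
constant lies in $\frac1p\z\cap\frac1q\z=\z$. Being an average of this function,
$\tau(x)$ is an integer.
\end{proof}

The main step is the passage from the building blocks to $A$.

\begin{proposition}\label{prop:scalars}
If $\lambda\in\T$ and $\lambda1\in S$, then $\lambda^{N_j}=1$ for some $j$. In
particular, when $A=\Z$ the only scalar in $S$ is $1$.
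\end{proposition}

\begin{proof}
Write $\lambda=\e(c)$ with $c\in\mathbb{R}$, and $\lambda1=\e(x_1)\cdots\e(x_m)$
with $x=(x_1,\dots,x_m)\in E^m$. For $y\in E^m$, put
\[
  w(y)=\e(-c)\,\e(y_1)\cdots\e(y_m).
\]
As $w(x)=1$, there is an open ball $V\subseteq E^m$ around $x$ on which
$\|w(y)-1\|<1$. The function $f(y)=\tau\bigl(L(w(y))\bigr)$ is continuous on $V$,
and $f(x)=0$.

Let $V_j=V\cap (A_j)^m$. These sets are convex and increase with $j$. Their union
is dense in $V$, since an element of $E$ can be approximated by a self-adjoint
$a\in A_j$ for large $j$, and hence by $a-\tau(a)1\in E\cap A_j$. For $y\in V_j$,
all exponents in the identity
\[
  \e\bigl(-L(w(y))\bigr)\,\e(-c1)\,\e(y_1)\cdots\e(y_m)=1
\]
belong to $A_j$. So Lemma~\ref{lem:block} gives
\begin{equation}\label{eq:lattice}
  c+f(y)\in\tfrac1{N_j}\z\qquad(y\in V_j).
\end{equation}
If $A=\Z$, then every $N_j$ is $1$, and letting $y\to x$ gives $c\in\z$.

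If $A$ is UHF, \eqref{eq:lattice} shows that $f$ has discrete range on the convex
set $V_j$, so it is constant there. Thus $f$ is constant on the increasing union
$\bigcup_jV_j$, and by continuity on $V$. Since $f(x)=0$, we get $f=0$. Now
\eqref{eq:lattice}, for any $j$ with $V_j\neq\emptyset$, reads
$c\in\frac1{N_j}\z$.
\end{proof}

\section{The obstructions}\label{sec:obs}

Both theorems will follow from one statement, valid for every group $G$.

\begin{proposition}\label{prop:cocycle}
Let $(\theta,u)$ be an $\omega$-anomalous action of $G$ on $A$. Then $\omega$ is
cohomologous to a cocycle each of whose values is an $N_j$-th root of unity for
some $j$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rescale}, choose $b(g,h)\in\T$ with
$v_{g,h}=b(g,h)u_{g,h}\in S$. By \eqref{eq:action2},
\[
  (\omega\cdot db)(g,h,k)\,1=v_{g,hk}\,\theta_g(v_{h,k})\,v_{g,h}^*\,v_{gh,k}^*.
\]
All four factors on the right lie in $S$, so Proposition~\ref{prop:scalars}
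applies to each value of $\omega\cdot db$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $\Z$ every $N_j$ is $1$, so Proposition~\ref{prop:cocycle} says that $\omega$
is cohomologous to the constant cocycle $1$.
\end{proof}

For Theorem~\ref{thm:B}, we need to be able to discard finitely many tensor
factors. The computation below is the usual change of lift for a homomorphism into
an outer automorphism group (\cite{EM47}).

\begin{lemma}\label{lem:tail}
If $G$ has an $\omega$-anomalous action on $A=\bigotimes_{j\in\N}\M_{n_j}$, then it
has one on $B=\bigotimes_{j>J}\M_{n_j}$ for every $J\in\N$.
\end{lemma}

\begin{proof}
Let $(\theta,u)$ be the action, and let $(e_{st})$ be matrix units for $A_J$.
Projections in $A$ of equal trace are Murray--von Neumann equivalent, because each
is equivalent to a nearby projection in some $A_j$. So there are $z_g\in A$ with
$z_g^*z_g=\theta_g(e_{11})$ and $z_gz_g^*=e_{11}$. Then
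$w_g=\sum_se_{s1}z_g\theta_g(e_{1s})$ is a unitary with
$w_g\theta_g(e_{st})=e_{st}w_g$. Put
\[
  \theta'_g=\Ad(w_g)\theta_g,\qquad
  u'_{g,h}=w_{gh}\,u_{g,h}\,\theta_g(w_h^*)\,w_g^* .
\]
The pair $(\theta',u')$ satisfies \eqref{eq:action1}. It satisfies
\eqref{eq:action2} with the same $\omega$, because
\begin{align*}
  u'_{g,hk}\,\theta'_g(u'_{h,k})&=w_{ghk}\,u_{g,hk}\,\theta_g(u_{h,k})\,y,\\
  u'_{gh,k}\,u'_{g,h}&=w_{ghk}\,u_{gh,k}\,u_{g,h}\,y,
\end{align*}
where $y=\theta_g\theta_h(w_k^*)\,\theta_g(w_h^*)\,w_g^*$.

Each $\theta'_g$ fixes $A_J$ pointwise, so it restricts to an automorphism of the
relative commutant $A\cap A_J'=B$. By \eqref{eq:action1}, $\Ad(u'_{g,h})$ also
fixes $A_J$ pointwise, so $u'_{g,h}\in B$. Hence $(\theta',u')$ restricts to $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\ell$ be a prime dividing only finitely many of the $n_j$. We show that
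$\ell\nmid r$. By Lemma~\ref{lem:tail}, we may assume that $\ell$ divides no $n_j$,
and hence no $N_j$. As $G$ is finite, the cocycle given by
Proposition~\ref{prop:cocycle} takes finitely many values. Since
$N_j\mid N_{j+1}$, they are all $N_j$-th roots of unity for a single $j$. Therefore
$r\mid N_j$, and so $\ell\nmid r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CR21}
A.~Chand and L.~Robert.
\newblock Simplicity, bounded normal generation, and automatic continuity of
groups of unitaries.
\newblock arXiv:2108.09796, 2021.

\bibitem{Co77}
A.~Connes.
\newblock Periodic automorphisms of the hyperfinite factor of type II$_1$.
\newblock {\em Acta Sci. Math.}, 39:39--66, 1977.

\bibitem{HS84}
P.~de~la Harpe and G.~Skandalis.
\newblock D\'eterminant associ\'e \`a une trace sur une alg\`ebre de Banach.
\newblock {\em Ann. Inst. Fourier (Grenoble)}, 34(1):241--260, 1984.

\bibitem{EM47}
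S.~Eilenberg and S.~MacLane.
\newblock Cohomology theory in abstract groups. II: Group extensions with a
non-abelian kernel.
\newblock {\em Ann. of Math. (2)}, 48:326--341, 1947.

\bibitem{EGP}
S.~Evington and S.~Gir\'on Pacheco.
\newblock Anomalous symmetries of classifiable C$^*$-algebras.
\newblock {\em Studia Math.}, 270(1):73--101, 2023. arXiv:2105.05587.

\bibitem{Ex93}
R.~Exel.
\newblock The soft torus and applications to almost commuting matrices.
\newblock {\em Pacific J. Math.}, 160(2):207--217, 1993.

\bibitem{EL89}
R.~Exel and T.~A. Loring.
\newblock Almost commuting unitary matrices.
\newblock {\em Proc. Amer. Math. Soc.}, 106(4):913--915, 1989.

\bibitem{GP25}
S.~Gir\'on Pacheco.
\newblock Projective representations on operator algebras.
\newblock arXiv:2510.02924, 2025.

\bibitem{GIP25}
S.~Gir\'on Pacheco, M.~Izumi, and U.~Pennig.
\newblock $G$-kernels and crossed modules.
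\newblock arXiv:2509.04134, 2025.

\bibitem{Iz23}
M.~Izumi.
\newblock $G$-kernels of Kirchberg algebras.
\newblock arXiv:2309.03441, 2023.

\bibitem{JS99}
X.~Jiang and H.~Su.
\newblock On a simple unital projectionless C$^*$-algebra.
\newblock {\em Amer. J. Math.}, 121(2):359--413, 1999.

\bibitem{Jo21}
C.~Jones.
\newblock Remarks on anomalous symmetries of C$^*$-algebras.
\newblock {\em Comm. Math. Phys.}, 388(1):385--417, 2021.

\bibitem{Jo79}
V.~F.~R. Jones.
\newblock An invariant for group actions.
\newblock In {\em Alg\`ebres d'op\'erateurs}, volume 725 of {\em Lecture Notes in
Mathematics}, pages 237--253. Springer, Berlin, 1979.

\bibitem{Ka82}
D.~Kazhdan.
\newblock On $\varepsilon$-representations.
\newblock {\em Israel J. Math.}, 43(4):315--323, 1982.

\bibitem{Ma16}
S.~Masumoto.
\newblock A Fra\"iss\'e theoretic approach to the Jiang--Su algebra.
\newblock arXiv:1612.00646, 2016.

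\end{thebibliography}
\end{document}
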